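# The monoid of perfect complexes and reconstruction of schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isomorphism classes of perfect complexes on a scheme $X$ form a commutative monoid $M(X)$ under the derived tensor product. We prove that this abstract monoid determines $X$ among reduced schemes of finite type over a field or over $\mathbb Z$ whose irreducible components have dimension at least two. Examples show that none of the three hypotheses (reduced, finite type, dimension) can be removed. For arbitrary quasi-compact and quasi-separated schemes, the monoid together with the underlying category of $\mathrm D^{\mathrm{perf}}(X)$ is enough.

## 1. Introduction

The derived category $\mathrm D^{\mathrm{perf}}(X)$ of perfect complexes carries a lot of structure: morphisms, a translation, exact triangles and a tensor product. Balmer [2] showed that these data determine a reduced noetherian scheme $X$. The result holds for all topologically noetherian schemes [2, 3], and Buan, Krause and Solberg [4] extended it to quasi-compact and quasi-separated ones. In these proofs the triangles are used to find the points of $X$, and the functions on $X$ are found among the morphisms.

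We show that, for the usual schemes of algebraic and arithmetic geometry, neither triangles nor morphisms are needed. Let $M(X)$ be the set of isomorphism classes of objects of $\mathrm D^{\mathrm{perf}}(X)$, with the single operation $\otimes=\otimes^L_{\mathcal O_X}$.

**Theorem.** *Let $X$ and $Y$ be reduced schemes, each of finite type over a field or over $\mathbb Z$, all of whose irreducible components have dimension at least two. If the monoids $M(X)$ and $M(Y)$ are isomorphic, then the schemes $X$ and $Y$ are isomorphic.*

This is Theorem 8.1. The base fields are arbitrary and may differ. The schemes need not be normal, proper or separated. The isomorphism of monoids is not required to respect direct sums or translations.

Each hypothesis is needed. The statement fails in dimensions zero and one. In every higher dimension it fails for non-reduced schemes of finite type over $\mathbb Z$, and also for regular noetherian schemes (Section 9).

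We also prove a statement valid for all quasi-compact and quasi-separated schemes. If a mere equivalence of categories $\mathrm D^{\mathrm{perf}}(X)\to \mathrm D^{\mathrm{perf}}(Y)$ is multiplicative on isomorphism classes, then $X\cong Y$ (Theorem 8.2). This is a short refinement of the known arguments.

The monoid easily gives the Zariski topology of $X$, so the other close earlier work is topological reconstruction. Kollár, Lieblich, Olsson and Sawin [13] recover normal projective varieties of characteristic zero from their topology in dimension at least four, and in dimension at least two over uncountable fields. In those cases our Theorem follows from theirs. They also recover proper normal varieties of dimension at least two over infinite fields from the topology together with linear equivalence. Castle and O'Gorman [5] treat quasi-projective varieties over uncountable algebraically closed fields. In general the topology is not enough. It ignores universal homeomorphisms, the projective planes over all finite fields are homeomorphic [21], and $\operatorname{Spec}\mathbb Z[T]$ is homeomorphic to the affine plane over a finite field [20].

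Our proof has three stages. At a regular point, Koszul complexes give the lattice of ideals, and the fundamental theorem of projective geometry turns this lattice into the completed local ring. (A version of that theorem is also central in [13].) Next we show that the resulting formal isomorphisms are algebraic. This uses curves with few units, and logarithmic derivatives in the spirit of Ax [1]. Finally, we identify the local rings at singular points by expressing functions in terms of traces.

Section 2 collects prerequisites. Part I extracts local information from the monoid, and Part II reconstructs the scheme.

**Contents**

1. Introduction
2. Preliminaries on perfect complexes

*Part I. The monoid of perfect complexes*

3. Points and local monoids
4. Ideals and completed local rings

*Part II. Reconstruction of schemes*

5. Curves with few units
6. The function field
7. The local rings
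8. The main result
9. Comments

## 2. Preliminaries on perfect complexes

**2.1. Convention.** *Of finite type* means of finite type over some field or over $\mathbb Z$. Such a scheme is excellent and Jacobson. If it is irreducible of dimension $d$, its local rings at closed points have dimension $d$. For a ring $A$ we write $M(A)=M(\operatorname{Spec}A)$.

**2.2. Theorem (Thomason, Thomason–Trobaugh).** *Let $X$ be a noetherian scheme.*

1. *Every closed subset of $X$ is the support of a perfect complex.*
2. *For $x\in X$, the map $M(X)\to M(\mathcal O_{X,x})$ is surjective.*
3. *A flat morphism $X'\to X$ of noetherian schemes which is an isomorphism over a closed subscheme $Z$ induces an equivalence on perfect complexes supported in $Z$.*

See [18, 3.4], [19, 5.2.2] and [19, 2.6.3]. For (2), spread a complex out to a bounded complex of finite free modules on a neighbourhood of $x$. Its class in $K_0$ extends to $X$, hence so does the complex.

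**2.3. Notation.** For an element $f$ of a ring $A$, let $\operatorname{Kos}(f)$ be the cone of $f:A\to A$. Put $\operatorname{Kos}(f_1,\dots,f_r)=\bigotimes_i\operatorname{Kos}(f_i)$. An invertible linear change of the $f_i$ does not change this complex up to isomorphism.

Let $(A,\mathfrak m)$ be noetherian local. Every perfect complex $P$ has a *minimal* model: a bounded complex of finite free modules whose differential vanishes modulo $\mathfrak m$. It is unique up to isomorphism of complexes. Its ranks give the *Betti polynomial*
$$\beta(P)=\sum_i\operatorname{rk}(P^{-i})\,t^i\in\mathbb N[t^{\pm1}],$$
which is multiplicative in $P$.

**2.4. Lemma.** *Let $(A,\mathfrak m)$ be noetherian local, let $f,f_1,\dots,f_r\in\mathfrak m$ and $E=\operatorname{Kos}(f_1,\dots,f_r)$. Let $P,P'$ be minimal complexes.*

1. *We have $f\in(f_1,\dots,f_r)$ if and only if $\operatorname{Kos}(f)\otimes E\cong\operatorname{Kos}(0)\otimes E$.*
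2. *If the $f_i$ generate $\mathfrak m^n$ and $P\otimes E\cong P'\otimes E$, then $P/\mathfrak m^nP\cong P'/\mathfrak m^nP'$ as complexes.*
3. *There is a $c$ such that every graded map $P\to P'$ commuting with the differentials modulo $\mathfrak m^{n+c}$ is congruent modulo $\mathfrak m^n$ to a chain map. In particular, if $P$ and $P'$ are isomorphic modulo every $\mathfrak m^n$, they are isomorphic.*

*Proof.* (1) One direction is a linear change of generators. For the other, the ideal generated by the entries of the differential of a minimal complex is an invariant.

(2) Bounded complexes of finite free $A/\mathfrak m^n$-modules have the Krull–Schmidt property, and translation acts freely on the indecomposable ones. So their isomorphism classes embed in a free $\mathbb Z[t^{\pm1}]$-module. Tensoring with $E/\mathfrak m^nE$ is multiplication by $(1+t)^r$, which can be cancelled.

(3) Apply the Artin–Rees lemma to the map $u\mapsto du-ud$. This argument is familiar for modules [8]. ∎

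# Part I. The monoid of perfect complexes

In this part, $X$ and $Y$ are of finite type and $\varphi:M(X)\to M(Y)$ is an isomorphism of monoids. It preserves $0$, the absorbing element.

## 3. Points and local monoids

**3.1. Proposition.** *There is a homeomorphism $h:X\to Y$ with $\operatorname{supp}\varphi(P)=h(\operatorname{supp}P)$ for all $P$.*

*Proof.* A product $P\otimes E$ is zero exactly when the two supports are disjoint. Closed points are supports and $X$ is Jacobson. Hence $\operatorname{supp}P\subset\operatorname{supp}P'$ if and only if $P'\otimes E=0$ implies $P\otimes E=0$ for all $E$. By 2.2(1), $\varphi$ induces an isomorphism between the lattices of closed subsets. Since the spaces are sober, it comes from a homeomorphism. ∎

**3.2. Proposition.** *For every closed point $x$, the map $\varphi$ induces an isomorphism*
$$\varphi_x:M(\mathcal O_{X,x})\to M(\mathcal O_{Y,h(x)})$$
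*which transforms supports by $h$.*

*Proof.* By 2.2(2), $M(\mathcal O_{X,x})$ is a quotient of $M(X)$. By 2.2(3) and Lemma 2.4, we have $P_x\cong P'_x$ if and only if $P\otimes E\cong P'\otimes E$ for all $E$ supported in $\{x\}$. This condition is preserved by $\varphi$. ∎

## 4. Ideals and completed local rings

**4.1. Proposition.** *Let $x$ be a closed point such that $A=\mathcal O_{X,x}$ and $B=\mathcal O_{Y,h(x)}$ are regular of positive dimension. There are an integer $m$ and an isomorphism $\psi$ from the lattice of ideals of $A$ to that of $B$ such that, for every non-unit $f\in A$,*
$$\varphi_x(\operatorname{Kos}(f))=\operatorname{Kos}(f')[m],\qquad\text{where } f'B=\psi(fA).$$
*On prime ideals, $\psi$ agrees with $h$.*

*Proof.* The residue field of $A$ is a perfect complex. Therefore $\beta(P)=\beta(P')$ if and only if $P\otimes E\cong P'\otimes E$ for some $E\ne0$. The same holds over $B$. So $\varphi_x$ induces an automorphism of the multiplicative monoid $\mathbb N[t^{\pm1}]$.

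The Betti polynomials of the generically acyclic complexes form exactly the ideal $(1+t)\mathbb N[t^{\pm1}]$. This ideal is preserved, so $1+t$ is sent to $t^m(1+t)$ for some $m$.

The complexes with Betti polynomial $1+t$ are the $\operatorname{Kos}(f)$ with $f$ a non-unit, and they are classified by $fA$. We obtain a bijection $fA\mapsto f'B$ between proper principal ideals. It preserves zero sets, so it sends $0$ to $0$. By 2.4(1), it extends to a lattice isomorphism $\psi$, and $V(\psi I)=h(V(I))$. The last assertion follows because a prime is the largest ideal with its zero set. ∎

**4.2. Lemma.** *An isomorphism $\psi$ between the lattices of ideals of two regular local rings preserves principal ideals, their prime factorizations, and products of ideals.*

*Proof.* By Nakayama's lemma, a non-zero ideal is principal exactly when it is not the sum of two smaller ideals. The primes of height one are the maximal elements among the non-zero proper principal ideals. The powers of such a prime are the principal ideals contained in no other one, and they form a chain. So $\psi(\mathfrak p^n)=\psi(\mathfrak p)^n$. Every non-zero principal ideal is an intersection of such powers. Thus $\psi$ preserves factorizations and products of principal ideals. Since it preserves sums, it preserves all products. ∎

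We use the following form of the fundamental theorem of projective geometry, due to Ojanguren and Sridharan [16]. Call a free direct summand of rank one a *line*. Consider two free modules of finite rank at least three over commutative rings. A bijection between their sets of lines which preserves the relation $l_1\subset l_2+l_3$ in both directions is induced by a semilinear isomorphism. The accompanying isomorphism of rings is unique.

**4.3. Proposition.** *Let $A$ and $B$ be regular local rings of dimension two, and let $\psi$ be an isomorphism of their lattices of ideals. There is a ring isomorphism $\sigma:\hat A\to\hat B$ with $\sigma(I\hat A)=\psi(I)\hat B$ for all $I$.*

*Proof.* Write $I'=\psi(I)$. Consider pairs $(I,\mathfrak q)$ where $\mathfrak q$ is primary to the maximal ideal $\mathfrak m$ and $I/\mathfrak qI$ is free of rank $\rho\ge3$ over $A/\mathfrak q$. By 4.2, $I'/\mathfrak q'I'$ has $\rho$ generators and length $\rho\cdot\operatorname{length}(B/\mathfrak q')$, so it is free too.

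The lines of $I/\mathfrak qI$ are its cyclic submodules not contained in $\mathfrak mI/\mathfrak qI$. Hence $\psi$ preserves lines. It is induced on them by a map $\Psi$ which is semilinear for a unique isomorphism
$$\sigma_{I,\mathfrak q}:A/\mathfrak q\to B/\mathfrak q'.$$

Let $e_1,e_2$ be part of a basis and let $f\in A$. In $I/\mathfrak qI$ we have
$$Afe_1=Ae_1\cap\big(A(e_2+fe_1)+Ae_2\big).$$
So $\psi$ and $\Psi$ agree on $Afe_1$. As $\psi$ preserves products, $\sigma_{I,\mathfrak q}(f)$ generates $\psi(fA)$ modulo $\mathfrak q'$.

By uniqueness and 4.2, the maps $\sigma_{I,\mathfrak q}$ are compatible with enlarging $\mathfrak q$. They do not change if $I$ is multiplied by a non-zero element, or replaced by the ideal generated by lifts of three members of a basis.

Write $\mathfrak m=(a,b)$. Put $\mathfrak q_n=(a^{2^n},b^{2^n})$ and $\sigma_n=\sigma_{\mathfrak q_n^2,\mathfrak q_n}$. The module $\mathfrak q_n^4/\mathfrak q_n^5$ is free on five monomials. Each of the ideals $\mathfrak q_{n+1}^2$ and $a^{2^{n+1}}\mathfrak q_n^2$ is generated by three of them. Therefore $\sigma_{n+1}$ reduces to $\sigma_n$. Since $\psi$ preserves powers of the maximal ideal, the limit of the $\sigma_n$ is the required isomorphism. ∎

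**4.4. Corollary.** *Let $y=h(x)$ be a point such that $\mathcal O_{X,x}$ and $\mathcal O_{Y,y}$ are regular of dimension two. There is an isomorphism $\sigma_y:\hat{\mathcal O}_{X,x}\to\hat{\mathcal O}_{Y,y}$ carrying the ideal of each prime divisor $D$ through $x$ to the ideal of $h(D)$.*

*Proof.* Regular loci are open, so 4.1 applies at some closed specialization of $x$. Let $\mathfrak p\subset A$ be the prime corresponding to $x$. The ideals contracted from $A_{\mathfrak p}$ are the finite intersections of irreducible ideals contained in $\mathfrak p$. So $\psi$ induces an isomorphism between the lattices of ideals of $\mathcal O_{X,x}$ and $\mathcal O_{Y,y}$. Apply 4.3. ∎

# Part II. Reconstruction of schemes

## 5. Curves with few units

**5.1. Definition.** A *surface* is a regular integral affine scheme $S$ of dimension two which is either of finite type over a field $k$ (the *geometric case*), or flat and of finite type over $\mathbb Z$ (the *arithmetic case*). In the geometric case we enlarge $k$ so that it is algebraically closed in the function field. A *curve* is a non-empty reduced effective divisor on $S$. A *pair of curves* means two curves without a common component.

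**5.2. Proposition.** *Let $S$ be a surface.*

1. *There is a pair of curves $C_1,C_2$ such that the kernels of $\operatorname{Pic}S\to\operatorname{Pic}C_i$ are finitely generated.*
2. *For each closed point $y$ there is an integer $r$ with the following property. For every $n\geq 1$ there is a pair of curves $C_1,C_2$, both containing $\operatorname{Spec}(\mathcal O_y/\mathfrak m_y^n)$, such that the image of each $\mathcal O(C_i)^\times$ in $(\mathcal O_y/\mathfrak m_y^n)^\times$ is generated by $r$ elements, together with $k^\times$ in the geometric case.*

**5.3. Proof in the geometric case.** By [14], $S$ is open in a regular projective surface $\bar S$ over $k$. The reduced boundary $W$ has pure dimension one. Choose an ample line bundle $H$ and a section $s_0$ whose zero set meets $W$ in a finite set $\Pi$ of regular points of $W$.

For $N\gg0$ there is a section $s_1$ of $H^N(-W)$ which generates this sheaf at the points of $\Pi$ and equals $-s_0^N$ modulo $\mathfrak m_y^n$. Let $\bar C$ be the divisor of $s_0^N+s_1$, and let $C=\bar C\cap S$.

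The divisor $\bar C$ meets $W$ only in $\Pi$, and it is regular there. Each of its components meets $W$, because $S$ is affine. So $\bar C$ is generically reduced, hence reduced. Its intersection multiplicity with $W$ at a point of $\Pi$ is $N$ times a fixed positive integer. Two different values of $N$ therefore give a pair of curves.

Fujita's vanishing theorem [7] says that, for a fixed coherent sheaf $\mathcal F$ and $N\gg0$, the higher cohomology of $\mathcal F\otimes H^N\otimes\mathcal L$ vanishes for all nef $\mathcal L$ at once. (It applies over $k$ by extension of scalars.) By Serre duality we may thus assume that $H^1(\bar S,\mathcal L\otimes H^{-N})=0$ for all numerically trivial $\mathcal L$. Then $H^0(\bar S,\mathcal L)\to H^0(\bar C,\mathcal L)$ is onto.

Taking $\mathcal L=\mathcal O$ gives $H^0(\bar C,\mathcal O)=k$. So $\mathcal O(C)^\times/k^\times$ embeds in $\mathbb Z^\Pi$, which proves (2).

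A numerically trivial $\mathcal L$ which is trivial on $\bar C$ has a non-zero section on $\bar S$, so it is trivial. Hence the kernel of $\operatorname{Pic}\bar S\to\operatorname{Pic}\bar C$ embeds in the group of numerical classes, which is finitely generated [11]. The kernel of $\operatorname{Pic}\bar C\to\operatorname{Pic}C$ is generated by $\Pi$, and $\operatorname{Pic}\bar S\to\operatorname{Pic}S$ is onto. This proves (1). ∎

We turn to the arithmetic case. Let $\ell$ be the residue characteristic of $y$, and let $F$ be the algebraic closure of $\mathbb Q$ in the function field. Over a dense open subset of $\operatorname{Spec}\mathcal O_F$, the scheme $S$ is the complement of a finite étale divisor in a smooth projective relative curve $\bar S$ with geometrically connected fibres. Let $W$ be the set of $\bar F$-points of that divisor. For a curve $C$, put $U(C)=\mathcal O(C)^\times\otimes\mathbb Z_\ell$. By Dirichlet's unit theorem this is a finitely generated $\mathbb Z_\ell$-module.

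**5.4. Lemma.** *Let $Z\subset C^0$ be horizontal curves, and let $\mathcal X$ be a finite set of prime divisors not contained in $C^0$. Let $U=\varprojlim U(C)$, where $C$ runs over the curves with no component in $\mathcal X$. The image of $U$ in $U(C^0)$ is a subquotient of $U(Z)\times\mathbb Z_\ell^W$.*

*Proof.* "Almost all places" of $\bar F$ will mean all those above all but finitely many primes. Chevalley's theorem [6] says the following. Given a finitely generated multiplicative subgroup $E$ of a number field and $e\ge1$, there is a modulus, prime to any prescribed integer, such that the elements of $E$ congruent to $1$ lie in $E^e$. Taking for $e$ the powers of $\ell$, we get:

$(*)$ An element of $\bar F^\times\otimes\mathbb Z_\ell$ whose reduction is trivial at almost all places is trivial.

Call a place $v$ *good* if it lies over the open set above, does not divide $\ell$, and the fibre $S_v$ is not in $\mathcal X$. An element $w\in U$ has a component $w_v$ on each good fibre, with divisor $b_v\in\mathbb Z_\ell^W$. It also has a value $w(p)\in\bar F^\times\otimes\mathbb Z_\ell$ at every $p\in S(\bar F)$ not on a member of $\mathcal X$. If $p$ reduces to a point $\bar p$ of $S_v$, then $w(p)$ reduces to $w_v(\bar p)$.

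Fix a good place $v_0$. It suffices to show that $w|_Z=1$ and $b_{v_0}=0$ imply $w|_{C^0}=1$.

Let $v$ be good, let $q\in W$, and let $\zeta$ be a root of unity of order $\ell^j$. Extend scalars to a number field over which $W$ and $\zeta$ are rational. Choose a rational function $f$ on $\bar S$ such that:

- $f(q)=\zeta$, and $f=1$ at the other points of $W$;
- $f$ is a unit at the boundary points of the fibres at $v$ and $v_0$, and at the points of the generic fibre lying on $\mathcal X$.

Such an $f$ exists because units lift along a surjection from a semilocal ring.

At almost all good places $v'$, including $v$ and $v_0$, the function $f$ is a unit at the boundary points of the fibre. There Weil reciprocity gives
$$w(\operatorname{div}f)\equiv w_{v'}(\operatorname{div}\bar f)=\bar f(b_{v'})=\bar\zeta^{\,b_{v'}(q)}.$$
By $(*)$, $w(\operatorname{div}f)$ is killed by $\ell^j$, so it is a root of unity of $\ell$-power order. Its reduction at $v_0$ is trivial, so it equals $1$. Thus $\ell^j$ divides $b_v(q)$. As $j$ and $q$ were arbitrary, $b_v=0$.

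Therefore $w_v$ is constant for every good $v$. For $p\in C^0(\bar F)$ and $p_0\in Z(\bar F)$ we get $w(p)\equiv w(p_0)=1$ at almost all places. By $(*)$, $w(p)=1$. Since $C^0$ is reduced and $\mathbb Z_\ell$ is flat over $\mathbb Z$, this gives $w|_{C^0}=1$. ∎

**5.5. Proof of 5.2 in the arithmetic case.** Almost all fibres over $\mathcal O_F$ are integral. So $\operatorname{Pic}S$ is finitely generated, by the Mordell–Weil theorem and the finiteness of the class number. This gives (1).

For (2), fix distinct horizontal prime divisors $Z_1,Z_2$. Choose $r\ge1$ such that both modules $U(Z_i)\times\mathbb Z_\ell^W$ have $r$ generators. Given $n$, choose a pair of horizontal curves $C_i^0\supset Z_i$, each with at least $n$ components through $y$.

Apply 5.4 to $C_1^0$, with $\mathcal X$ the set of components of $C_2^0$. The groups $U(C)$ are compact. So for some $C_1\supset C_1^0$ in the inverse system, $U(C_1)$ and $U$ have the same image in the finite group $(\mathcal O_y/\mathfrak m_y^n)^\times\otimes\mathbb Z_\ell$. This image has $r$ generators. The prime-to-$\ell$ part of $(\mathcal O_y/\mathfrak m_y^n)^\times$ is cyclic, so $C_1$ has the required property. Construct $C_2$ from $C_2^0$ in the same way, with $\mathcal X$ the set of components of $C_1$. ∎

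## 6. The function field

The following theorem makes no reference to perfect complexes.

**6.1. Theorem.** *Let $h:X\to Y$ be a homeomorphism between regular integral schemes of finite type and of dimension at least two, with $Y$ affine. Let $K$ and $L$ be their function fields. Suppose given, for each point $y=h(x)$ of codimension two, an isomorphism $\sigma_y$ as in 4.4.*

*Let $\Sigma$ be the set of all points of codimension two if $\dim Y=2$, and otherwise the set of those whose local ring contains a field. Then the $\sigma_y$ with $y\in\Sigma$, extended to fraction fields, all restrict to the same isomorphism $K\to L$.*

**6.2. Lemma.** *Let $\mathbb F$ be a prime field. Let $\mathcal E\subset\mathbb F(T)$ be the span of the $P'/P$, for $P$ monic irreducible. If $N\subset\mathcal E$ has finite codimension, then the quotients of non-zero elements of $N$ generate the field $\mathbb F(T)$.*

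*Proof.* There is a finite set $\Delta$ of closed points of $\mathbb P^1_{\mathbb F}$ such that, for each $P\notin\Delta$, some $\rho_P\in N$ has a simple pole at $P$ and no other pole outside $\Delta$. By Lüroth's theorem the quotients generate $\mathbb F(\pi)$, for some $\pi:\mathbb P^1\to\mathbb P^1$ of degree $e\ge1$.

Fix $0\ne\rho\in N$. Enlarge $\Delta$ so that it contains the zeros and poles of $\rho$ and is a union of fibres of $\pi$. The polar divisor of $\rho_P/\rho$ is a pull-back under $\pi$. So is its part outside $\Delta$, which is $P$. Thus $e$ divides the degree of almost every $P$, and $e=1$. ∎

**6.3. Proof of Theorem 6.1.** Fix $y_1,y_2\in\Sigma$. We first prove that $\sigma_{y_1}$ and $\sigma_{y_2}$ map $K$ into $L$ and agree on $K$.

*Step 1. Reduction to a surface.* There is a surface $S$, obtained by localizing $\mathcal O(Y)$, which has $y_1$ and $y_2$ as closed points. If $\dim Y=2$, take $S=Y$. Otherwise both points lie on an affine variety of some dimension $d\ge2$ over a field $k_0$, namely $Y$ or $Y_{\mathbb Q}$. Choose functions $t_1,\dots,t_{d-2}$ which are algebraically independent over $k_0$ in both residue fields. This is possible because a non-zero ideal of an affine domain contains a transcendence basis. Now invert the non-zero elements of $k_0[t_1,\dots,t_{d-2}]$.

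*Step 2. Restriction to curves.* For $g\in K^\times$, let $D(g)$ be the restriction of $h(\operatorname{div}g)$ to $S$. If $e\in L^\times$ is a local equation of $D(g)$ at a closed point $y=h(x)$ of $S$, then
$$u=e/\sigma_y(g)\in\hat{\mathcal O}_y^\times.$$
Say that $g\equiv1$ on a curve $C$ if $g$ has value $1$ at the preimage under $h$ of each generic point of $C$. We claim that in this case, for $y\in C$,
$$e|_C\text{ is a unit of }\mathcal O_{C,y}\text{ and equals }u|_C.\tag{1}$$

Write $g=a/b$ with $a,b\in\mathcal O_{X,x}$, and $e=e'/e''$ with $e',e''\in\mathcal O_y$, where none of the four elements vanishes on a component of $h^{-1}(C)$, respectively $C$. Modulo the ideal of $C$, the elements $\sigma_y(a)$ and $\sigma_y(b)$ are equal and are non-zero-divisors. Hence $e'\equiv ue''$. Faithful flatness of completion gives (1). In particular, $\mathcal O(D(g))$ is trivial on $C$.

Given a pair of curves $C_1,C_2$, weak approximation of valuations lets us write any $g\in K^\times$ as
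$$g=g_1g_2,\qquad g_i\equiv1\text{ on }C_i.\tag{2}$$
By 5.2(1), the classes of all the $D(g)$ lie in a finitely generated subgroup of $\operatorname{Pic}S$. Shrinking $S$ around $y_1$ and $y_2$, we may assume that every $D(g)$ is principal.

*Step 3. A bound on the rank.* Let $y\in\{y_1,y_2\}$. Let $G_y\subset\hat{\mathcal O}_y^\times$ be the group of all $e/\sigma_y(g)$ with $g\in K^\times$ and $\operatorname{div}_S e=D(g)$.

Apply (2) to the curves of 5.2(2), and factor $e=e_1e_2$ with $\operatorname{div}_Se_i=D(g_i)$. By (1), $e_i|_{C_i}$ is a unit on $C_i$, congruent to $e_i/\sigma_y(g_i)$ modulo $\mathfrak m_y^n$. So, for every $n$, the image of $G_y$ modulo $\mathfrak m_y^n$ lies in a group generated by $2r$ elements, together with $k^\times$ in the geometric case.

Choose a non-zero derivation $\partial$ of $\mathcal O(S)$, vanishing on $k$ in the geometric case. Extend it by continuity to $\hat{\mathcal O}_y$, and then to the fraction field $\Lambda_y$. The additive group
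$$\Omega_y=\{\partial u/u: u\in G_y\}$$
has $2r$ generators modulo each power of $\mathfrak m_y$.

In the geometric case, it follows that $\Omega_y$ spans a finite-dimensional space over the prime field $\mathbb F$. In the arithmetic case, let $\ell$ be the residue characteristic of $y$. Modulo each power of $\mathfrak m_y$, any $2r+1$ elements of $\Omega_y$ satisfy a $\mathbb Z_\ell$-linear relation with a unit coefficient. By compactness, $\Omega_y$ spans a finite-dimensional $\mathbb Q_\ell$-space.

*Step 4. Algebraicity.* Let $K_i\subset K$ be the kernel of $\partial\circ\sigma_{y_i}$. It is a proper subfield, because a local ring is dense in its completion. Take $g\notin K_1\cup K_2$. It is transcendental over the prime field $\mathbb F$. For each monic irreducible $P\in\mathbb F[T]$, choose $e_P\in L^\times$ with divisor $D(P(g))$. For $y\in\{y_1,y_2\}$, put $\gamma=\sigma_y(g)$ and $u_P=e_P/P(\gamma)$. Then
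$$\frac{\partial u_P}{u_P}=\frac{\partial e_P}{e_P}-\frac{P'(\gamma)}{P(\gamma)}\,\partial\gamma.\tag{3}$$

We claim that the elements (3) span a finite-dimensional $\mathbb F$-space. Only the arithmetic case needs proof. Let $L_1=L\,\mathbb Q_\ell\subset\Lambda_y$. By (3) and Step 3, the elements $\partial\gamma/(\gamma-j)$, $j\in\mathbb Z$, span a finite-dimensional $L_1$-space. So $\gamma$ is algebraic over $L_1$. Thus $L_1(\gamma)$ is a function field of one variable over $\mathbb Q_\ell$, and $\partial$ is a non-zero $\mathbb Q_\ell$-derivation of it. The differentials $du_P/u_P$ span a finite-dimensional $\mathbb Q_\ell$-space, so together they have only finitely many poles. Hence the $u_P$ generate a finitely generated group modulo constants. This proves the claim.

Embed $L$ diagonally in $\Lambda_{y_1}\times\Lambda_{y_2}$, and embed $K$ by $(\sigma_{y_1},\sigma_{y_2})$. By (3) and the claim,
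$$N=\{\rho\in\mathcal E:\rho(g)\,\partial g\in L\}$$
has finite codimension in $\mathcal E$. Quotients of non-zero elements of $N$, evaluated at $g$, lie in $L$. By 6.2, $g\in L$.

The field $K_1\cap K_2$ is infinite, since it contains $\mathbb Q$ or $K^p$. So any $f\in K$ is a difference $(f+cg)-cg$ of two elements outside $K_1\cup K_2$, for a suitable $c\in K_1\cap K_2$. Hence all of $K$ lies in the diagonal copy of $L$.

We have shown that the $\sigma_y$, $y\in\Sigma$, restrict to one embedding $K\to L$. The same argument, applied to the $\sigma_y^{-1}$ on an affine neighbourhood of $h^{-1}(y_1)$, shows that it is onto. ∎

## 7. The local rings

In this section $X$ and $Y$ are reduced and of finite type, their components have dimension at least two, and $\varphi$ and $h$ are as in Part I.

Apply 4.4 and 6.1 to a small dense open subset of each irreducible component. This identifies the rings of rational functions of $X$ and $Y$. At the points of $\Sigma$ it identifies the local rings, since a noetherian local domain is the intersection of its completion with its fraction field. It therefore identifies $\mathcal O_{X,\xi}$ with $\mathcal O_{Y,h(\xi)}$ whenever $h(\xi)$ is a point of codimension one specializing to a point of $\Sigma$. Call such a point $\xi$ *good*.

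Fix a closed point $x$. Let $(A,\mathfrak m)$ and $(B,\mathfrak n)$ be the local rings at $x$ and $h(x)$. They are subrings of a common total ring of fractions $Q=\prod_jQ_j$, where the $Q_j$ are fields.

**7.1. Theorem.** *We have $A=B$.*

We begin with the normalizations. An *essential valuation* of a normal noetherian ring is one attached to a prime of height one.

**7.2. Lemma.** *The rings $A$ and $B$ have the same normalization $R$.*

*Proof.* Work in one factor $Q_j$, and let $R,R'$ be the corresponding factors of the two normalizations. They are semilocal, and their maximal ideals have height at least two. All but finitely many of their essential valuations come from good points. Indeed, the others are centred on a fixed nowhere dense closed set, which includes the fibre through $x$ if the component dominates $\operatorname{Spec}\mathbb Z$. So the two sets of essential valuations differ by a finite set.

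Suppose that $a\in R$ and $v(a)<0$ for an essential valuation $v$ of $R'$. Choose a maximal ideal $\mathfrak N$ of $R'$ containing the centre of $v$. It contains infinitely many primes of height one, hence the centre of a valuation $w$ essential for both rings. Take $b\ne0$ in the Jacobson radical of $R$ with $w(b)>0$. Put $f=ba^n$, with $n$ so large that $v(f)<0$. Define
$$f_1=1+f,\qquad f_{i+1}=1+f\,f_1\cdots f_i.$$
These are units of $R$.

We have $v(1/f_i)>0$ and $w(1/f_i-1)>0$, so $1/f_i\notin R'_{\mathfrak N}$. Thus $v_i(f_i)>0$ for some essential valuation $v_i$ of $R'$, which cannot be essential for $R$. Since $f_i$ is a monic polynomial in $f$, we have $v_i(f)\ge0$. Hence $v_i(f_{i'})=0$ for $i'>i$. The $v_i$ are therefore pairwise distinct, a contradiction. So $R\subset R'$, and we conclude by symmetry. ∎

For normal schemes this proves 7.1. In general, the difficulty is that 4.1 does not apply at a singular point, so we do not know that $\varphi_x$ preserves Koszul complexes. We study their images instead. Let
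$$F=\varphi_x(\operatorname{Kos}(0)),\qquad G_f=\varphi_x(\operatorname{Kos}(f))\quad(f\in\mathfrak m),$$
taken as minimal complexes over $B$. Let $d$ be the differential of $F$.

**7.3. Lemma.** *There are integers $m_j$ and a finite set $\mathcal P$ of non-maximal primes of $A$, containing the minimal primes, with the following properties.*

1. *$F\otimes Q_j\simeq\operatorname{Kos}(0)[m_j]$.*
2. *If $f\in\mathfrak m$ lies in no member of $\mathcal P$, then $G_f\otimes V\simeq\operatorname{Kos}(f)[m_j]$ over every essential valuation ring $V\subset Q_j$ of $R$.*
3. *If $f_N\to0$ in $A$, then for large $N$ the complex $G_{f_N}$ can be written on the graded module underlying $F$, with differential $d_N\to d$.*

*Proof.* For (1), apply 4.1 to the stalk of $\mathcal O_X\oplus\mathcal O_X[1]$ at a general closed point of the $j$-th component.

For (2), consider the finitely many $V$ which do not come from good points. Put in $\mathcal P$ their centres on $A$ and the preimages under $h$ of their centres on $B$. For such $V$, both sides are acyclic. They are also acyclic if $V$ comes from a good point $\xi$ at which $f$ does not vanish. If $f$ vanishes at $\xi$, extend $\operatorname{Kos}(f)$ from a neighbourhood of $x$ to $X$, and apply 4.1 and 4.2 at a general closed specialization of $\xi$. The shift obtained there is the same as for $\operatorname{Kos}(0)$, namely $m_j$.

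For (3), let $E$ be the Koszul complex on generators of $\mathfrak n^n$. The complex $\varphi_x^{-1}(E)$ is supported at $\mathfrak m$, so $f_N$ acts on it by zero in the derived category for large $N$. Hence $G_{f_N}\otimes E\cong F\otimes E$. Apply 2.4(2). ∎

**7.4. Construction.** We set up rings in which $G_{f_N}$ can be treated as an infinitesimal deformation of $F$. They are a variant of the cataproducts of [17].

By prime avoidance, choose $a,c\in\mathfrak m$ outside all members of $\mathcal P$ such that no prime of $R$ of height at most one contains both. For each $\mathfrak p\in\mathcal P$ fix a discrete valuation dominating $A/\mathfrak p$. Replace $c$ by a power so that $c/a$ has positive value for all of them.

For each maximal ideal $\mathfrak M$ of $R$, complete $a,c$ to a system of parameters of $R_{\mathfrak M}$, generating an ideal $\mathfrak q$. Let $\mathcal V$ be the finite set of the Rees valuations of all these ideals, that is, the valuations of the exceptional divisors of their normalized blow-ups. Each such divisor dominates the closed fibre of the blow-up, which is a projective space. So $c/a$ is a unit for $v\in\mathcal V$, and its residue $\theta$ is transcendental over $R/\mathfrak M$.

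By Rees's theorem, the integral closure of $\mathfrak q^{n+e}$ lies in $\mathfrak q^n$ for a fixed $e$ and all $n$; see [10, Chapters 9 and 10]. Hence $\mathcal V$ defines the adic topology on $R$.

Fix a non-principal ultrafilter on $\mathbb N$. Let $Q^\sharp$ be the ring of sequences in $Q$ which are bounded for all $v\in\mathcal V$, modulo those which tend to zero for all $v\in\mathcal V$, both along the ultrafilter. It contains $Q$ as the constant sequences. Let $A^\sharp,B^\sharp\subset R^\sharp\subset Q^\sharp$ be the subrings given by sequences in $A$, $B$ and $R$. They have three properties.

(a) *The rings $A^\sharp$ and $B^\sharp$ are local, and $R^\sharp$ is finite over each.* They are quotients of ultrapowers of local rings, and module generators of $R$ also generate $R^\sharp$.

(b) *We have $R\cap B^\sharp=B$.* Indeed $\bigcap_n(B+\mathfrak n^nR)=B$ by Krull's intersection theorem.

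(c) *The powers of $z=\big((c/a)^N\big)_N$ are linearly independent over $R^\sharp$, and hence over $QR^\sharp$.*

To see (c), take $\alpha_0,\dots,\alpha_s\in R^\sharp$, not all zero. For some $v\in\mathcal V$, the number $\min_iv(\alpha_{i,N})$ equals a constant $e$ along the ultrafilter. The initial forms of degree $e$ of elements of $R$ form a finite-dimensional $R/\mathfrak M$-subspace $W$ of the residue field of $v$. This subspace lies in a free $(R/\mathfrak M)[\theta]$-module of finite rank. So the sum $\sum_iW\theta^{Ni}$ is direct for large $N$. Thus $\sum_i\alpha_{i,N}(c/a)^{Ni}$ has value $e$, and $\sum_i\alpha_iz^i\ne0$.

**7.5. Notation.** Let $R$ be generated by $r$ elements as an $A$-module. Call a polynomial $p=\sum_{i=0}^rp_iZ^i$ with coefficients in $A^{\mathbb N}$ *admissible* if its lowest non-zero coefficient is $1$. Put
$$f_N(p)=\sum_ip_{i,N}\,a^{(r-i)N}c^{iN}.$$
These elements tend to zero. By the choice of $c$, they lie in no member of $\mathcal P$.

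By 7.3(1), the cohomology of $F\otimes F\otimes Q^\sharp$ is, up to an even shift on each factor, an exterior algebra with basis $1,e_1,e_2,e_1e_2$. The symmetry $\tau$ of $F\otimes F$ acts on it as $\varepsilon=((-1)^{m_j})_j$ times the algebra automorphism exchanging $e_1$ and $e_2$.

**7.6. Lemma.** *One can attach a unit $\omega_p$ of $R^\sharp$ to each admissible $p$ so that the following holds. Let $p$ be admissible, let $q=Z^i$ with $\deg p<i\le r$, and let $g\in A^{\mathbb N}$. Put*
$$\xi=\omega_p/\omega_{p+gq},\qquad\eta=g\,\omega_q/\omega_{p+gq}.$$
*Then some chain automorphism $\Gamma$ of $F\otimes F\otimes B^\sharp$ acts on the above cohomology by*
$$1\mapsto\lambda,\qquad e_1\mapsto\lambda(\xi e_1+\eta e_2),\qquad e_2\mapsto\lambda e_2,\qquad e_1e_2\mapsto\lambda\xi\,e_1e_2,$$
*where $\lambda$ is a unit of $R^\sharp$.*

*Proof.* Fix a graded decomposition $F\otimes Q=H\oplus C'\oplus C''$ in which $d$ maps $C'$ isomorphically onto $C''$ and kills $H$ and $C''$. For an admissible $p$, let $d_N$ be the differential of $G_{f_N(p)}$ given by 7.3(3).

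For large $N$, the complex $G_{f_N(p)}\otimes Q$ is the direct sum of the subcomplexes
$$C'\oplus d_NC'\qquad\text{and}\qquad\{u\in H\oplus C': d_Nu\in H\oplus C'\}.$$
The second is the graph of a map $H\to C'$ tending to zero. So graded automorphisms $\gamma_N\to1$ of $F\otimes Q$ transform $d_N$ into the sum of $d|_{C'\oplus C''}$ and a differential on $H$. On the $j$-th factor, the latter is that of $\operatorname{Kos}(\delta_N)[m_j]$, for some $\delta_N=\delta_N(p)\in Q$.

We compute $\delta_N$ from the determinant of a based, generically acyclic complex [12]. The valuation of this determinant at a discrete valuation ring is the alternating sum of the lengths of the cohomology. A change of basis multiplies it by an alternating product of determinants.

Compute the determinant of $G_{f_N(p)}$ on the $j$-th factor, in a fixed $B$-basis. By 7.3(2) and the normality of $R$, it is $f_N(p)^{(-1)^{m_j}}$ times a unit of $R$. By the decomposition above, it is also $\delta_N^{(-1)^{m_j}}$ times a fixed constant and a factor tending to $1$. Hence there is a $\kappa\in Q^\times$, independent of $p$, such that
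$$\big(\delta_N(p)/\kappa a^{rN}\big)_N=p(z)/\omega_p\quad\text{in }Q^\sharp\tag{4}$$
for some unit $\omega_p$ of $R^\sharp$.

Over $A$ we have $\operatorname{Kos}(f+gf',f')\cong\operatorname{Kos}(f,f')$. Applying $\varphi_x$ gives isomorphisms of minimal complexes
$$\Gamma_N:G_{f_N(p+gq)}\otimes G_{f_N(q)}\longrightarrow G_{f_N(p)}\otimes G_{f_N(q)}.$$
They define a chain automorphism $\Gamma$ of $F\otimes F\otimes B^\sharp$. By 2.4(3), $\Gamma$ is also represented by a sequence of chain automorphisms of $F\otimes F$. The scalars by which these act on the class $1$ are integral over $B$, and so are their inverses. Thus $\Gamma$ acts on $1$ by a unit $\lambda$ of $R^\sharp$.

Now transform $\Gamma_N$ by the automorphisms $\gamma_N$, take its block on $H\otimes H$, and divide the differentials by $\kappa a^{rN}$. By (4), the action of $\Gamma$ on cohomology is a chain map
$$\operatorname{Kos}\Big(\frac{p(z)+gq(z)}{\omega_{p+gq}},\frac{q(z)}{\omega_q}\Big)\longrightarrow\operatorname{Kos}\Big(\frac{p(z)}{\omega_p},\frac{q(z)}{\omega_q}\Big).$$
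Its matrix entries lie in $QR^\sharp$. By 7.4(c), $p(z)$ and $q(z)$ are linearly independent over that ring. Comparing their coefficients in the equations of a chain map gives the stated formulas. ∎

**7.7. Proof of Theorem 7.1.** Write $\operatorname{str}$ for the alternating sum of the traces. For a chain endomorphism of $F\otimes B^\sharp$ or of $F\otimes F\otimes B^\sharp$, it lies in $B^\sharp$, and it can be computed on the cohomology over $Q^\sharp$. Let $J$ be the Jacobson radical of $R^\sharp$. It contains the maximal ideals of $A^\sharp$ and $B^\sharp$.

*Step 1. Some chain endomorphism $\alpha$ of $F\otimes B^\sharp$ has $\operatorname{str}\alpha$ invertible.* Suppose not. By taking partial traces, we see that no chain endomorphism of $F\otimes F\otimes B^\sharp$ has invertible $\operatorname{str}$ either. In the situation of 7.6,
$$\operatorname{str}(\Gamma\tau)=\varepsilon\lambda(1-\xi-\eta).$$
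It follows that
$$\omega_{p+gq}\equiv\omega_p+g\,\omega_q\pmod J.\tag{5}$$

The space $R^\sharp/J$ has dimension at most $r$ over the residue field of $A^\sharp$. So there is an admissible $p=\sum p_iZ^i$ with $\sum p_i\,\omega_{Z^i}\in J$. Adding the terms of $p$ one at a time and using (5), we get $\omega_p\in J$. This is absurd, since $\omega_p$ is a unit.

*Step 2. Projectors.* The even and odd parts of the cohomology of $F\otimes Q^\sharp$ both have rank one. Let $\alpha$ act on them by $\alpha_+$ and $\alpha_-$. The power series
$$\prod_i\det\big(1+T\alpha\,|\,F^i\otimes B^\sharp\big)^{(-1)^i}=\frac{1+T\alpha_+}{1+T\alpha_-}=1+(\alpha_+-\alpha_-)T-(\alpha_+-\alpha_-)\alpha_-T^2+\cdots$$
has coefficients in $B^\sharp$. As $\alpha_+-\alpha_-$ is a unit of $B^\sharp$, we get $\alpha_-\in B^\sharp$. Therefore
$$\pi_+=\frac{\alpha-\alpha_-}{\alpha_+-\alpha_-},\qquad\pi_-=1-\pi_+$$
are chain endomorphisms of $F\otimes B^\sharp$. They induce the projectors onto the even and odd cohomology.

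*Step 3. Conclusion.* Apply 7.6 with $p=1$, $q=Z$ and a constant $g\in A$. The map $\pi_+\otimes\pi_-$ induces the projector onto the line of $e_2$ on the factors where $\varepsilon=1$, and onto the line of $e_1$ on the others. So $\operatorname{str}(\Gamma\tau(\pi_+\otimes\pi_-))$ equals $-\lambda\eta$ on the factors of the first kind and $0$ on those of the second.

For $g=1$, the element $\lambda\eta$ is a unit. An element of the local ring $B^\sharp$ is a unit or lies in $J$, so only one kind of factor occurs. Hence $\pi_+\otimes\pi_-$ and $\pi_-\otimes\pi_+$ induce, in some order, the projectors onto the lines of $e_1$ and $e_2$.

Composing them with $\Gamma$ and $\Gamma\tau$ and taking traces, we find $\lambda\xi\in B^\sharp$ and $\lambda\eta\in B^\sharp$, for every $g$. The first is a unit of $R^\sharp$, hence of $B^\sharp$. Thus
$$\eta/\xi=g\,\omega_Z/\omega_1\in B^\sharp\qquad\text{for all }g\in A.$$
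The case $g=1$ shows that $\omega_Z/\omega_1$ is a unit of $B^\sharp$. So $A\subset R\cap B^\sharp=B$. The reverse inclusion follows by symmetry. ∎

## 8. The main result

**8.1. Theorem.** *Let $X$ and $Y$ be reduced schemes, each of finite type over a field or over $\mathbb Z$, whose irreducible components have dimension at least two. For every isomorphism of monoids $\varphi:M(X)\to M(Y)$ there is an isomorphism of schemes $h:X\to Y$ such that $\operatorname{supp}\varphi(P)=h(\operatorname{supp}P)$ for all $P$.*

*Proof.* Take the homeomorphism $h$ of 3.1 and the identification of rational functions made in Section 7. The schemes are reduced and Jacobson. So a rational function on an open set is regular exactly when it belongs to the local rings at all closed points of that set. By 7.1, the structure sheaves correspond under $h$. ∎

For general schemes we keep the morphisms, but still discard the triangles and all naturality of the tensor product. The proof follows [2, 4] once the thick ideals and the localizations have been described without triangles.

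**8.2. Theorem.** *Let $X$ and $Y$ be quasi-compact and quasi-separated schemes. Let $\Phi:\mathrm D^{\mathrm{perf}}(X)\to\mathrm D^{\mathrm{perf}}(Y)$ be an equivalence of the underlying categories such that $\Phi(P\otimes P')$ and $\Phi P\otimes\Phi P'$ are isomorphic for all $P,P'$. Then $X\cong Y$.*

*Proof.* The functor $\Phi$ is additive, and $\Phi(\mathcal O_X)\cong\mathcal O_Y$. By [18, 3.15], supports identify the thick $\otimes$-ideals of $\mathrm D^{\mathrm{perf}}(X)$ with the unions of closed subsets having quasi-compact complement. These unions are the open sets of the Hochster dual of $X$.

Call $P'\to P\to P''$ *exact* if every functor $\operatorname{Hom}(E,-)$ turns it into an exact sequence, and define *coexact* dually. For an exact sequence, the map to $P$ from the fibre of $P\to P''$ factors through $P'$. At a point where $P'$ and $P''$ vanish, this map is both zero and invertible. So $\operatorname{supp}P\subset\operatorname{supp}P'\cup\operatorname{supp}P''$.

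It follows that a non-empty class of objects is a thick $\otimes$-ideal if and only if it is stable under tensoring with arbitrary objects and contains the middle term of every exact sequence whose ends it contains. For sufficiency, tensoring gives translations, triangles give cones, and the exact sequences $P\oplus P'\to P\to0$ give summands.

So $\Phi$ preserves thick $\otimes$-ideals. We obtain a homeomorphism $h:X\to Y$ with $\Phi(\mathrm D^{\mathrm{perf}}_Z(X))=\mathrm D^{\mathrm{perf}}_{h(Z)}(Y)$ whenever $U=X\smallsetminus Z$ is a quasi-compact open set.

A morphism $u:P\to P'$ is invertible on $U$ if and only if there are an exact sequence $E\to P\to P'$ and a coexact sequence $P\to P'\to E'$ with $E$ and $E'$ supported in $Z$. For necessity, take the fibre and the cone. Conversely, these sequences make $u$ a split monomorphism and a split epimorphism at each point of $U$.

Hence $\Phi$ induces equivalences between the localizations at these classes of morphisms, compatibly as $U$ varies. By [19, 5.2.3 and 5.2.4], the endomorphism ring of $\mathcal O_X$ in such a localization is $\Gamma(U,\mathcal O_X)$. So $h$ is an isomorphism of ringed spaces. ∎

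## 9. Comments

The next three examples show that no hypothesis of Theorem 8.1 can be dropped. In each of them, the isomorphism of monoids also preserves direct sums and translations.

**9.1. Example (small dimension).** For every field $k$ we have $M(k)=\mathbb N[t^{\pm1}]$. Over a principal ideal domain $A$, each perfect complex is uniquely a sum of translates of $A$ and of modules $A/\mathfrak p^n$. Modules belonging to different primes have product zero, and
$$A/\mathfrak p^m\otimes A/\mathfrak p^n\cong A/\mathfrak p^m\oplus A/\mathfrak p^m[1]\qquad(m\le n).$$
So $M(A)$ depends only on the number of maximal ideals. For instance, $M(\mathbb Z)\cong M(\mathbb F_2[T])\cong M(\mathbb Q[T])$.

**9.2. Example (nilpotents).** Let $\Lambda$ be $\mathbb Z/p^2$ or $\mathbb F_p[\epsilon]/(\epsilon^2)$, and let $\pi$ generate its maximal ideal. Put
$$A_\Lambda=\Lambda[x_1,\dots,x_d]/(\pi x_1,\dots,\pi x_d)=\mathbb F_p[x_1,\dots,x_d]\times_{\mathbb F_p}\Lambda.$$
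The two spectra are irreducible of dimension $d$ and of finite type over $\mathbb Z$. They are not isomorphic, since the rings have different characteristics.

Perfect complexes patch along a fibre product of two surjective ring maps [15, §16.2]. So $M(A_\Lambda)$ classifies triples consisting of a perfect complex $P$ over $\mathbb F_p[x_1,\dots,x_d]$, one over $\Lambda$, and an isomorphism between their fibres over $\mathbb F_p$.

A minimal complex over $\Lambda$ has differential $\pi\delta$, where $\delta$ is an arbitrary endomorphism of degree one of its fibre. An isomorphism of fibres lifts exactly when it commutes with $\delta$. Thus $M(A_\Lambda)$ classifies pairs $(P,\delta)$, where $\delta$ is an endomorphism of degree one of $H^*(P\otimes\mathbb F_p)$. The product is $(P\otimes P',\ \delta\otimes1+1\otimes\delta')$, with the usual sign rule. This description does not involve $\Lambda$.

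**9.3. Example (regular schemes not of finite type).** Let $d\ge1$, and let $(A,\mathfrak m)$ be the local ring of $\mathbb A^d_{\mathbb Q}$ at the origin, with fraction field $K$. We construct a regular local ring $A'\not\cong A$ such that $M(A)\cong M(A')$. It is a nested union of localized polynomial rings, of the kind studied in [9].

List the non-zero elements of $A[T]$ as $p_1,p_2,\dots$, each infinitely often, and put $T_0=T$. Given $T_{n-1}$, write $p_n$ as a polynomial in $T_{n-1}$. Choose $c_n\in\mathfrak m$ at which it takes a value $e_n\ne0$, and define $T_n$ by
$$T_{n-1}=c_n+e_nT_n.$$
Let $A_n=A[T_n]_{(\mathfrak m,T_n)}$ and $A'=\bigcup_n A_n$. This is a local ring, faithfully flat over $A$.

In $A_n$, the element $p_n$ is $e_n$ times a unit. Hence each element of $A'$ is a unit times an element of $K\cap A'=A$. So all ideals of $A'$ are extended from $A$, and $A'$ is a regular noetherian ring of dimension $d$. Its fraction field $K(T)$ has transcendence degree $d+1$ over $\mathbb Q$, so $A'\not\cong A$. Every non-zero $f\in A$ occurs infinitely often as an $e_n$. Therefore $A/fA=A'/fA'$.

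The map $M(A)\to M(A')$ is injective, because an isomorphism over $A'$ descends to some $A_n$, which retracts onto $A$.

For surjectivity, let $P$ be perfect over $A'$. Choose a finite sum $F$ of translates of $A$ and a map $F\otimes A'\to P$ which is generically invertible. Its cone is supported on $V(f)$ for some non-zero $f\in A$. By 2.2(3), the cone is $E\otimes A'$ for some perfect $E$ supported on $V(f)$. The module $\operatorname{Hom}(E,F[1])$ is killed by a power of $f$, so it is unchanged by extension to $A'$. Thus the connecting map comes from $A$, and so does $P$.

**9.4. Remark.** Theorem 8.1 does not assert that $\varphi$ is induced by $h$. For example, $P\mapsto P^\vee$ is an automorphism of $M(X)$ which preserves all supports. Nor does the faithfulness statement of [2] pass to the monoid: every automorphism of a field $k$ acts trivially on $M(k)$.
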